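\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Conj}{Conjecture}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem*{Not}{Notation}

\newcommand{\Bs}{\operatorname{Bs}}

\begin{document}

\title[Lang's conjecture for some product-quotient surfaces]{A short proof of Lang's conjecture for some product-quotient surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grivaux, Restrepo Velasquez and Rousseau established effective forms of Lang's algebraic and analytic conjectures for product-quotient surfaces of general type with $P_g=0$ and $c_1^2=c_2$. We derive their theorems from one explicit tensor, without classification, foliation theory or curvature. We also determine the one case in which their degree inequality for arbitrary product-quotient surfaces fails.
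\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to Lang, the genus of a curve on a surface of general type should control its degree, and the entire curves should lie on finitely many algebraic curves. The precise expectations are the following.

\begin{Conj}[Lang--Vojta]
Every smooth projective surface $S$ of general type has a proper subvariety $Z$ and constants $a,b$ such that $\deg f(C)\leq a(2g(C)-2)+b$ whenever $f:C\to S$ is a non constant map from a smooth projective curve with $f(C)\nsubseteq Z$.
\end{Conj}

\begin{Conj}[Green--Griffiths--Lang]
Every smooth projective surface $S$ of general type has a proper subvariety containing the images of all non constant holomorphic maps $\mathbb{C}\to S$.
\end{Conj}

For minimal surfaces with $c_1^2>c_2$, the first statement is due to Bogomolov \cite{Bog}, with explicit constants by Miyaoka \cite{Miy}, and the second to McQuillan \cite{McQ}. A proof of the second for all surfaces, by much deeper methods than those used here, appears in a recent preprint of Guo, Hou and Xie \cite{GHX}.

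Let a finite group $G$ act faithfully on two smooth projective curves $C_1,C_2$ of genus at least $2$, and diagonally on their product. The minimal resolution $S$ of $X=(C_1\times C_2)/G$ is called a \emph{product-quotient surface}. We write $E$ for its reduced exceptional divisor. The stable and augmented base loci of a divisor $L$ are
\[
\mathbb{B}(L)=\bigcap_{m>0}\Bs(mL),\qquad \mathbb{B}^+(L)=\bigcap_{m>0}\Bs(mL-A),
\]
where $A$ is ample. Grivaux, Restrepo Velasquez and Rousseau \cite{GRR} settled both conjectures for these surfaces in the borderline case $P_g=0$, $c_1^2=c_2=6$, with degrees measured by $K_S-E$. This note gives a short proof of their three theorems.

\begin{Th}\label{rational}
Let $S$ be a product-quotient surface of general type with $P_g=0$ and $c_1^2=6$.
\begin{enumerate}
\item Both $K_S-E$ and $\Omega_S$ are big, and $S$ has finitely many rational and elliptic curves.
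\item Every non constant holomorphic map $\mathbb{P}^1\to S$ has its image in $E\cup\mathbb{B}(K_S-E)$.
\end{enumerate}
\end{Th}

\begin{Th}\label{effective}
Let $S$ be any product-quotient surface, $C$ a smooth projective curve, and $f:C\to S$ a non constant holomorphic map with $f(C)\nsubseteq E$. Then
\[
\deg f^*(K_S-E)\leq 2(2g(C)-2),
\]
unless $f$ is an isomorphism onto a rational component $Y$ of a fiber of $S\to C_1/G$ or $S\to C_2/G$ with $(K_S-E)\cdot Y=-3$. The surfaces of Theorem \ref{rational} have no such component.
\end{Th}

The exception is missing from \cite[Theorem 2]{GRR}. It cannot be removed: the inequality would read $-3\leq-4$, and Example \ref{example} shows that such components exist.

\begin{Th}\label{entire}
Let $S$ be as in Theorem \ref{rational}. Every non constant holomorphic map $\mathbb{C}\to S$ has its image in $E\cup\mathbb{B}^+(K_S-E)$.
\end{Th}

The proof in \cite{GRR} has two strands. The first starts from the computer-aided classification of Bauer and Pignatelli \cite{BP12}, constructs symmetric differentials from pluricanonical forms, and applies Bogomolov's finiteness theorem and the vanishing theorem for entire curves. The second combines Serrano's canonical bundle formula \cite{Ser} with an inequality for foliations, proved on the projectivized logarithmic tangent bundle. Cadorel, Rousseau and Taji \cite[Theorem A]{CRT} later obtained statements like Theorem \ref{entire} for singular quotients of bounded symmetric domains, by extending and twisting the Bergman metric.

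We keep the idea of \cite{GRR} that sections of multiples of $K_S-E$ yield symmetric differentials. The simplification is that the tensor
\[
\theta=\frac{dz_1\,dz_2}{dz_1\wedge dz_2},
\]
where $z_i$ is a local coordinate on $C_i$, does the work of both strands. One line of computation shows that it has at most simple poles along $E$, whatever the singularities of $X$ are. For a curve not contained in a fiber, Theorem \ref{effective} then says only that $f^*\theta$ has a non negative number of zeros. The classification is replaced by the equality $b_2(S)=4$, the analysis reduces to Cauchy's inequality, and Bogomolov's theorem is not needed. We assume only the Hirzebruch--Jung resolution and textbook facts on curves, surfaces and big divisors.

As a by-product, Corollary \ref{canonical} shows that the surfaces of Theorem \ref{rational} have no rational curve at all outside $E$.

\section{Preliminaries}

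In this section $S$ is an arbitrary product-quotient surface. Throughout the paper we put $L=K_S-E$, and we use the same letter for a divisor and its line bundle.

\subsection{Product-quotient surfaces}

Let $(x_1,x_2)\in C_1\times C_2$. The stabilizer $H_i$ of $x_i$ is cyclic and acts by rotations in a suitable local coordinate $z_i$ centered at $x_i$. Thus $z_i^{|H_i|}$ is a local coordinate on $C_i/G$. Put $n=|H_1\cap H_2|$. If $n=1$, then $(z_1,z_2)$ are local coordinates on $S\setminus E$. If $n>1$, then $H_1\cap H_2$ is generated by
\[
(z_1,z_2)\mapsto(\xi^az_1,\xi z_2),
\]
where $\xi$ is a primitive $n$-th root of unity and $0<a<n$ is prime to $n$. We say that the corresponding singular point of $X$ has \emph{type} $a/n$. Its minimal resolution has the following classical description (\cite[III.5]{BHPV}, \cite[\S 2.6]{Ful}).

The exceptional fiber is a chain of smooth rational curves, called a \emph{string}, with negative definite intersection matrix. It is a single curve exactly when $a=1$, and this curve then has self-intersection $-n$. The string is covered by charts with coordinates $(u,v)$ in which
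\begin{equation}\label{chart}
z_1=u^\alpha v^\beta,\quad z_2=u^\gamma v^\delta,\qquad \alpha,\beta,\gamma,\delta\in\tfrac1n\mathbb{Z}_{\geq0},\quad \alpha\delta\neq\beta\gamma.
\end{equation}
We only use these equalities through the single-valued functions $z_1^n,z_2^n$. The strict transform of $\{z_1=0\}$ meets the string only at the origin of the first chart, in which
\begin{equation}\label{first}
z_1=u^{a/n}v,\quad z_2=u^{1/n}.
\end{equation}

\subsection{Isotrivial fibrations}

Let $\sigma_i:S\to C_i/G$ be the two projections. The fiber of $\sigma_1$ over the class of $x_1$ consists of some strings and of the strict transform $Y$ of the image of $\{x_1\}\times C_2$. This curve, the \emph{central component}, is locally given by $z_1=0$ or by $v=0$ in \eqref{first}. It is therefore smooth, and isomorphic to $C_2/H_1$. Everything said about $\sigma_1$ applies to $\sigma_2$ after exchanging the factors. The first formula below is due to Polizzi \cite[Proposition 2.8]{Pol}.

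\begin{Lemma}\label{fiber}
Let $Y$ be the central component of a fiber containing $r\geq0$ strings, of types $a_1/n_1,\dots,a_r/n_r$. Then
\[
Y^2=-\sum_{j=1}^r\frac{a_j}{n_j},\qquad
L\cdot Y=2g(Y)-2-\sum_{j=1}^r\Bigl(1-\frac{a_j}{n_j}\Bigr)\leq 2g(Y)-2.
\]
\end{Lemma}

\begin{proof}
Put $h=|H_1|$. In the chart \eqref{first} of the $j$-th string, the fiber is the divisor of $z_1^h=u^{ha_j/n_j}v^h$. So $Y$ has multiplicity $h$, and it meets this string once, transversally, on a component of multiplicity $ha_j/n_j$. The fiber has degree zero on $Y$, which gives the first formula. The second follows from $E\cdot Y=r$ and adjunction.
\end{proof}

Call a holomorphic map $f:R\to S$ from a connected Riemann surface \emph{vertical} if $\sigma_1\circ f$ or $\sigma_2\circ f$ is constant. A vertical map takes its values in $E$ or in a central component. All other maps are controlled by the next lemma.

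\begin{Lemma}\label{tensor}
There is a section $\theta\in H^0(S,\mathcal{S}^2\Omega_S\otimes L^{-1})$ such that, for every non vertical $f:R\to S$, the section $f^*\theta$ of $K_R^{\otimes2}\otimes f^*L^{-1}$ is not identically zero.
\end{Lemma}

\begin{proof}
Let $\eta_i$ be the pullback to $S$ of a non zero rational $1$-form on $C_i/G$, and consider the rational section $\theta=\eta_1\eta_2/(\eta_1\wedge\eta_2)$ of $\mathcal{S}^2\Omega_S\otimes K_S^{-1}$. It does not change when $\eta_i$ is multiplied by a function, so locally we may replace $\eta_i$ by $dz_i/z_i$. Outside $E$ we find $\theta=dz_1dz_2/(dz_1\wedge dz_2)$, which is holomorphic. In a chart \eqref{chart} we find
\[
\theta=\frac{\bigl(\alpha\frac{du}{u}+\beta\frac{dv}{v}\bigr)\bigl(\gamma\frac{du}{u}+\delta\frac{dv}{v}\bigr)}{(\alpha\delta-\beta\gamma)\,\frac{du}{u}\wedge\frac{dv}{v}}
=\frac{\alpha\gamma\,\frac vu\,du^2+(\alpha\delta+\beta\gamma)\,du\,dv+\beta\delta\,\frac uv\,dv^2}{(\alpha\delta-\beta\gamma)\,du\wedge dv}.
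\]
The poles are simple. There is one along $u=0$ only if $\alpha\gamma\neq0$, and then $z_1$ and $z_2$ both vanish on this axis, which thus lies in $E$. The same goes for $v=0$. Hence $\theta$ is a holomorphic section of $\mathcal{S}^2\Omega_S\otimes L^{-1}$.

If $f$ is not vertical, some point of $R$ is mapped outside $E$. Near it neither $z_1\circ f$ nor $z_2\circ f$ is constant, so $f^*(dz_1dz_2)\neq0$.
\end{proof}

Outside $E$, the section $\theta$ is the \emph{special tensor} of a product of curves, in the sense of Catanese and Franciosi \cite{CF}. When $X$ has only nodes, multiplication by $\theta^m$ is the map of \cite[Proposition 3.1]{GRR}. Lemma \ref{tensor} could also be deduced from Serrano's formula \cite[Theorem 4.1]{Ser}.

\section{Product-quotient surfaces with $P_g=0$ and $c_1^2=c_2$}

\begin{Not}
In this section $S$ is of general type with $P_g=0$ and $c_1^2=6$. The proofs of Theorems \ref{rational}(2) and \ref{entire} make no use of this assumption. Its role is to ensure that the base loci are not the whole of $S$.
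\end{Not}

\subsection{Bigness of the cotangent bundle}

Let $F_i$ be a general fiber of $\sigma_i$. What we need to know about $E$ follows from a count of cohomology classes, which Bauer and Pignatelli use for another purpose in \cite[\S 4]{BP16}.

\begin{Lemma}\label{nodes}
If $E\neq0$, it is the disjoint union of two $(-2)$-curves.
\end{Lemma}

\begin{proof}
A surface of general type has $\chi(\mathcal{O}_S)\geq1$, so $P_g=0$ gives $q=0$ and $\chi(\mathcal{O}_S)=1$. By Noether's formula $c_2=6$, that is, $b_2=4$. The classes $F_1,F_2$ satisfy $F_i^2=0$ and $F_1\cdot F_2>0$. They are orthogonal to the components of $E$, whose intersection matrix is negative definite. All these classes are therefore independent, and $E$ has at most two components.

Take a fiber containing a string. The sum $\sum a_j/n_j=-Y^2$ is an integer whose terms lie strictly between $0$ and $1$, so the fiber contains a second string. Hence $E$ consists of two strings, each a single curve. Then $a_1=a_2=1$, and $1/n_1+1/n_2\in\mathbb{Z}$ forces $n_1=n_2=2$.
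\end{proof}

\begin{Prop}\label{big}
The bundles $L$ and $\Omega_S$ are big.
\end{Prop}

\begin{proof}
By Lemma \ref{nodes}, $K_S\cdot E=0$ and $L^2=6+E^2\geq2$. Since $F_1$ is nef and $L\cdot F_1=K_S\cdot F_1=2g(C_2)-2>0$, we have $h^2(mL)=h^0(K_S-mL)=0$ for $m\geq2$. Riemann--Roch gives $h^0(mL)\geq m^2+O(m)$, so $L$ is big.

We conclude in the standard way, as in \cite{GRR}. Let $\pi:\mathbb{P}(T_S)\to S$ be the bundle of tangent lines, so that $\pi_*\mathcal{O}(k)=\mathcal{S}^k\Omega_S$. Choose $A$ ample with $\mathcal{O}(1)\otimes\pi^*A$ ample. By Kodaira's lemma \cite[Corollary 2.2.7]{Laz}, some $mL-A$ has a section $s\neq0$. Then $s\theta^m$ is a non zero section of $\mathcal{O}(2m)\otimes\pi^*A^{-1}$. Thus $\mathcal{O}(2m+1)$ is ample plus effective, and $\mathcal{O}(1)$ is big.
\end{proof}

\subsection{Rational curves}

\begin{proof}[Proof of Theorem \ref{rational}(2)]
Let $f:\mathbb{P}^1\to S$ be non constant with image not in $E$. Then $\deg f^*L<0$. This follows from Lemma \ref{tensor} if $f$ is not vertical, and otherwise from Lemma \ref{fiber}, since $f$ then covers a rational central component. Hence every section of every $mL$, $m>0$, vanishes on $f(\mathbb{P}^1)$.
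\end{proof}

\subsection{Entire curves}

The next lemma is the first-order case of the well-known vanishing theorem (\cite{GG}, \cite[Corollary 7.9]{Dem}). We prove it directly, by maximizing a weighted modulus as in Landau's proof of Bloch's theorem and in Brody's lemma \cite{Bro}.

\begin{Lemma}\label{vanishing}
Let $A$ be ample, $k\geq1$ and $\omega\in H^0(S,\mathcal{S}^k\Omega_S\otimes A^{-1})$. Then $f^*\omega=0$ for every holomorphic map $f:\mathbb{C}\to S$.
\end{Lemma}

\begin{proof}
Replacing $\omega$ by a power, we may assume that sections $s_0,\dots,s_N$ of $A$ embed $S$ in $\mathbb{P}^N$. Write $f^*(s_j\omega)=\Phi_j(t)\,dt^k$, and suppose that the entire map $\Phi=(\Phi_0,\dots,\Phi_N)$ is not identically zero. As $S$ is compact, $|\Phi|\leq M\|f'\|^k$ for a constant $M$, where $\|\cdot\|$ is the Fubini--Study norm. Where $\Phi\neq0$ we have $f=[\Phi]$, so $\|f'\|=|\Phi\wedge\Phi'|/|\Phi|^2\leq|\Phi'|/|\Phi|$ and
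\begin{equation}\label{ineq}
|\Phi|\leq M\bigl(|\Phi'|/|\Phi|\bigr)^k.
\end{equation}

Fix $\rho>0$. Let $t_0$ maximize $(\rho-|t|)^k|\Phi(t)|$ on the disc $|t|\leq\rho$. Then $\Phi(t_0)\neq0$ and $d:=\rho-|t_0|>0$. On the disc $|t-t_0|\leq d/2$ we have $\rho-|t|\geq d/2$, hence $|\Phi(t)|\leq2^k|\Phi(t_0)|$. Cauchy's inequality gives $|\Phi'(t_0)|\leq2^{k+1}|\Phi(t_0)|/d$. By \eqref{ineq},
\[
(\rho-|t|)^k|\Phi(t)|\leq d^k|\Phi(t_0)|\leq2^{k(k+1)}M\qquad\text{for }|t|\leq\rho.
\]
Letting $\rho\to\infty$ with $t$ fixed, we get $\Phi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entire}]
Let $f:\mathbb{C}\to S$ be non constant with image not in $E$, and let $s\in H^0(S,mL-A)$ with $m>0$. We must show that $f^*s=0$. If $f$ is not vertical, Lemma \ref{vanishing} gives $f^*(s\theta^m)=0$ while $f^*\theta\neq0$, so $f^*s=0$. Otherwise $f$ maps into a central component $Y$, and $g(Y)\leq1$ by uniformization and Liouville's theorem. Lemma \ref{fiber} gives $(mL-A)\cdot Y<0$, so $s$ vanishes on $Y$.
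\end{proof}

Every rational or elliptic curve is the image of a map from $\mathbb{C}$, and hence lies in $E\cup\mathbb{B}^+(L)$. This is a proper algebraic subset because $L$ is big. There are thus finitely many such curves, which completes the proof of Theorem \ref{rational}.

\section{Effective version of Lang's conjecture}

\begin{proof}[Proof of Theorem \ref{effective}]
If $f$ is not vertical, $K_C^{\otimes2}\otimes f^*L^{-1}$ has the non zero section $f^*\theta$. Its degree is non negative, which is the required inequality.

Otherwise $f$ is a map of degree $d\geq1$ onto a central component $Y$, say of a fiber of $\sigma_1$. By Lemma \ref{fiber} and Riemann--Hurwitz,
\[
\deg f^*L=d\,(L\cdot Y)\leq d\,(2g(Y)-2)\leq2g(C)-2,
\]
and this suffices if $g(C)\geq1$. If $g(C)=0$, then $Y$ is rational. The branch points of $C_2\to C_2/H_1\simeq Y$ correspond to the $r$ strings of the fiber, so $g(C_2)\geq2$ forces $r\geq3$. Lemma \ref{nodes} excludes this for the surfaces of Theorem \ref{rational}. In general, Lemma \ref{fiber} now shows that the integer $L\cdot Y$ is at most $-3$. Hence $\deg f^*L\leq-4$ unless $d=1$ and $L\cdot Y=-3$.
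\end{proof}

All three theorems are now proved. We end with two complements, the first of which shows that the exception in Theorem \ref{effective} occurs.

\begin{Ex}\label{example}
Let $C_1=C_2$ be the genus $2$ curve $y^2=x^5-1$, and let $\tau(x,y)=(\xi x,y)$ with $\xi=e^{2\pi i/5}$. This automorphism has three fixed points. At $(0,\pm i)$ it multiplies the local coordinate $x$ by $\xi$, and at infinity it multiplies the local coordinate $x^2/y$ by $\xi^2$. Let $G=\mathbb{Z}_5$ act on $C_1\times C_2$ through $(\tau^{-1},\tau)$. The central component over $x_1=(0,i)$ is $Y\simeq C_2/G\simeq\mathbb{P}^1$. At the three fixed points on $\{x_1\}\times C_2$ the generator has eigenvalues $(\xi^4,\xi)$, $(\xi^4,\xi)$ and $(\xi^4,\xi^2)$, so the types are $4/5$, $4/5$ and $2/5$. By Lemma \ref{fiber}, $Y^2=-2$ and
\[
(K_S-E)\cdot Y=-3>-4=2(2g(Y)-2).
\]
For vertical maps, the proof of \cite[Proposition 4.2]{GRR} yields the bound $2g(C)-2$, which implies the stated one only when $g(C)\geq1$. The other two theorems of \cite{GRR} are not affected.
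\end{Ex}

The second complement converts Theorem \ref{effective} into a bound for the canonical degree, and sharpens Theorem \ref{rational}(2).

\begin{Cor}\label{canonical}
Let $S$ be as in Theorem \ref{rational}. Every irreducible curve $D\nsubseteq E$ of geometric genus $g$ satisfies
\[
0<K_S\cdot D\leq12(2g-1).
\]
In particular, every rational curve on $S$ is a component of $E$.
\end{Cor}

\begin{proof}
Put $\kappa=K_S\cdot D$, $k=E\cdot D$ and $e=2g-2$. By Lemma \ref{nodes}, $K_S$ is the pullback of $K_X$. The latter is ample, since its pullback to $C_1\times C_2$ is $K_{C_1\times C_2}$. Hence $\kappa>0$. If $\kappa\leq2e$ we are done, so assume $\kappa>2e$.

Theorem \ref{effective}, applied to the normalization of $D$, gives $k\geq\kappa-2e>0$. In particular $E\neq0$ and $E^2=-4$. Adjunction gives $D^2\geq e-\kappa$. The Hodge index theorem for $K_S$ and $D+\frac k4E$ then yields
\[
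\frac{\kappa^2}{6}\geq D^2+\frac{k^2}{4}\geq e-\kappa+\frac{(\kappa-2e)^2}{4}=\frac{\kappa^2}{4}-(e+1)\kappa+e(e+1).
\]
As $e$ is an integer, $e(e+1)\geq0$. Therefore $\kappa\leq12(e+1)$.
\end{proof}

\end{document}
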